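\documentclass[11pt]{amsart}
\usepackage[margin=2.55cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\pth}[1]{\left(#1\right)}

\title{Growth Rates of Power-Free Languages with Small Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the growth rate $\alpha(k,\beta)$ of the language of $\beta$-free words over $k$ letters, for exponents $\beta\le 2$.
Shur conjectured an asymptotic formula for this rate when $\beta$ is fixed and $k$ is large. By work of Shur and of Rosenfeld, it was known to hold for $\beta\ge 9/8$.
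We prove the conjecture in full, as one limit of a formula that is uniform in the exponent and in the alphabet.
If $r$ letters remain available once the recently used ones are excluded, our formula gives $\alpha(k,\beta)$ up to an error of at most $60/r$. It shows that all longer repetitions together cost asymptotically at most half a letter, however close $\beta$ is to $1$.
The proof combines a counting induction with an explicit weight on words.
We also confirm a stronger conjecture of Rosenfeld, show that $\alpha(k,\beta)$ has an asymptotic expansion in $1/k$ with integer coefficients, and compute the first coefficient beyond Shur's formula.
\end{abstract}

\maketitle

\section{Introduction}

Words without repetitions belong to several subjects at once.
In Combinatorics on Words they go back to Thue \cite{Thue}. In Symbolic Dynamics they provide natural subshifts that are not of finite type. In Probabilistic Combinatorics they are the solutions of a colouring problem on a path, with constraints of every length.
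Each of these subjects asks how many such words there are.
For exponents at least $2$, Shur \cite{Shur14} found the asymptotic answer over large alphabets, and for smaller exponents he proposed a conjecture.
We prove this conjecture. We also determine what happens when the exponent tends to $1$ as the alphabet grows, a regime in which the conjectured formula ceases to hold.

We write $[k]\coloneqq\{1,\dots,k\}$.
A \emph{repetition} with \emph{period} $p\ge1$ and \emph{tail} $t\ge1$ is a word of length $p+t$ in which any two letters $p$ places apart are equal.
A word is \emph{$\beta$-free} if none of its factors is a repetition with $1+t/p\ge\beta$, and \emph{$\beta^+$-free} if none is a repetition with $1+t/p>\beta$.
The \emph{growth rate} of a language $\cL\subseteq[k]^*$ that is closed under taking factors is $\lim_{s\to\infty}|\cL\cap[k]^s|^{1/s}$.
We denote the growth rates of these two languages by $\alpha(k,\beta)$ and $\alpha(k,\beta^+)$.
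Here is the simplest case of our main result, Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:simple}
Let $n\ge2$ and $k$ be integers such that $r\coloneqq k-n+1\ge30$. Then
\[
\left|\,\alpha\pth{k,\frac{n}{n-1}}-r+\frac{1-(1-2/r)^{n-1}}{2}\,\right|\le\frac{60\min\{n-1,r\}}{r^2}.
\]
\end{theorem}

The proof is the same for every exponent, so we introduce the general notation now.
An \emph{exponent} is either a real number $\beta\in(1,2]$ or a symbol $\beta^+$ with $\beta\in(1,2)$.
Given an exponent, a repetition with period $p$ and tail $t$ is \emph{forbidden} exactly when $p\le a_t$, where
\[
a_t\coloneqq\left\lfloor\frac{t}{\beta-1}\right\rfloor\ \text{ for }\beta,
\qquad
a_t\coloneqq\left\lceil\frac{t}{\beta-1}\right\rceil-1\ \text{ for }\beta^+.
\]
Put $a\coloneqq a_1$. In both cases
\begin{equation}\label{eq:gaps}
a\ge1\qquad\text{and}\qquad a\le a_{t+1}-a_t\le a+1\quad\text{for all }t\ge1.
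\end{equation}
Our results are stated in terms of
\[
r\coloneqq k-a,\qquad m\coloneqq a_2-a_1,\qquad \mu\coloneqq\min\{m,r\},\qquad
\varphi\coloneqq\frac{1-(1-2/r)^m}{2}.
\]
Let $\cL_t$ be the set of words over $[k]$ that contain no forbidden repetition with tail at most $t$, and let $\cL\coloneqq\bigcap_t\cL_t$. We write $\alpha_t$ and $\alpha$ for their growth rates.
A word belongs to $\cL_1$ exactly when equal letters in it are always more than $a$ places apart. Hence $\alpha_1=r$ whenever $r\ge1$.

We rely on two lemmas. The first supplies approximate eigenfunctions for the language $\cL_2$, and is the main new ingredient.

\begin{lemma}[Weight Lemma]\label{lem:weight}
Suppose that $r\ge12$. There are functions $W_+$ and $W_-$ from $\{w\in\cL_2:|w|>a\}$ to $[1/3,1]$ such that every word $w$ in this set satisfies
\[
\sum_{x:\,wx\in\cL_2}\frac{W_+(wx)}{W_+(w)}\ge r-\varphi-\frac{50\mu}{r^2}
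\qquad\text{and}\qquad
\sum_{x:\,wx\in\cL_2}\frac{W_-(wx)}{W_-(w)}\le r-\varphi+\frac{50\mu}{r^2}.
\]
\end{lemma}

The second accounts for the longer tails. Its proof is Rosenfeld's counting induction \cite{Ros20,Ros21} with weights. Weights were used in this way by Kolpakov \cite{Kol07}, Shur \cite{Shur09} and Rosenfeld \cite{Ros22}, who obtained them by computer for fixed small alphabets.

\begin{lemma}[Counting Lemma]\label{lem:count}
Let $t\ge1$ and $r\ge1$, and put $\nu\coloneqq\min\{a+1,r\}$.
Suppose that $W\colon\{w\in\cL_t:|w|>a\}\to[1/3,1]$ satisfies $\sum_{x:\,wx\in\cL_t}W(wx)\ge\gamma W(w)$ for every $w$ in its domain.
If $\lambda>1$ and
\[
\lambda+\frac{3\nu}{\lambda^{t-1}(\lambda-1)}\le\gamma,
\]
then $\alpha\ge\lambda$.
\end{lemma}

Let us see how these give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We show that, for every exponent and every $k$ with $r\ge30$,
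\begin{equation}\label{eq:main}
r-\varphi-\frac{60\mu}{r^2}\le\alpha\le\alpha_2\le r-\varphi+\frac{50\mu}{r^2}.
\end{equation}
The theorem is the case $\beta=n/(n-1)$, where $a=m=n-1$.

By Lemma~\ref{lem:weight}, the total $W_-$-weight of the words of $\cL_2$ of a given length greater than $a$ is multiplied by at most $r-\varphi+50\mu/r^2$ when the length increases by one.
Every such word has weight at least $1/3$, so this proves the bound on $\alpha_2$. Also $\alpha\le\alpha_2$, because $\cL\subseteq\cL_2$.

For the lower bound we apply Lemma~\ref{lem:count} with $t=2$, $W=W_+$, $\gamma=r-\varphi-50\mu/r^2$ and $\lambda=\gamma-10\mu/r^2$.
Since $\varphi\le1/2$ and $\mu\le r$, we have $\lambda\ge r-5/2$, and so $\lambda(\lambda-1)\ge4r^2/5$.
By \eqref{eq:gaps} we have $a+1\le2m$, so $\nu\le2\mu$. Therefore
\[
\frac{3\nu}{\lambda(\lambda-1)}\le\frac{15\mu}{2r^2}\le\gamma-\lambda,
\]
and the lemma gives $\alpha\ge\lambda$.
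\end{proof}

The term $\varphi$ has a simple interpretation.
Suppose that a word is written at random, and that the letters $c$ and $d$ appear consecutively.
About $a$ steps later both become available again.
If $c$ is reused first, and within $m$ steps, then it may not be followed by $d$, and one choice is lost.
In $m$ uniform draws from $r$ letters, the probability that $c$ is drawn and that $d$ is not drawn before it is exactly $\varphi$.
The weights of Lemma~\ref{lem:weight} record these anticipated losses.

\subsection{Organisation of Paper}
Section~\ref{sec:context} reviews earlier work and states our results.
Subsection~\ref{sec:large} concerns fixed exponents, Subsection~\ref{sec:uniform} the uniform formula, and Subsection~\ref{sec:higher} the terms of higher order.
In Section~\ref{sec:technical} we prove the two lemmas above and the existence of the asymptotic expansion.
The computation of its $k^{-2}$ term is in the Appendix.

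\section{Context and Statement of Results}\label{sec:context}

The letters of a word $w$ of length $s$ are $w_1,\dots,w_s$.
If $w\in\cL_1$ and $s\ge a$, we call
\[
R(w)\coloneqq[k]\setminus\{w_{s-a+1},\dots,w_s\}
\]
the \emph{pool} of $w$. It has $r$ elements, and $wx\in\cL_1$ if and only if $x\in R(w)$.
This description of $\cL_1$ also underlies Pansiot's encoding \cite{Pan84}.
Constants in $O(\cdot)$ may depend on the exponent and on any other fixed parameter, but never on $k$.

\subsection{Large Alphabets}\label{sec:large}
For a fixed exponent, the growth rate $\alpha$ is a function of $k$ alone, and it is natural to expand it in powers of $1/k$.
Shur \cite{Shur14} did this for exponents at least $2$.
Below $2$ the leading terms jump at the points $n/(n-1)$, and he conjectured the following; see also his survey \cite{Shur12}.

\begin{conj}[Shur]\label{conj:shur}
For every fixed integer $n\ge3$, as $k\to\infty$,
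\begin{align*}
\alpha\pth{k,\tfrac{n}{n-1}}&=k+1-n-\frac{n-1}{k}+O(k^{-2}),\\
\alpha\pth{k,\pth{\tfrac{n}{n-1}}^+}&=k+2-n-\frac{n-1}{k}+O(k^{-2}).
\end{align*}
\end{conj}

Shur proved the upper bounds for $n\le9$.
Rosenfeld \cite{Ros21} proved the lower bounds for every $n$, which settled the conjecture for exponents at least $9/8$.
He also conjectured that the same formulas hold for $\alpha_2$ in place of $\alpha$ \cite[Conjecture~2]{Ros21}.
To our knowledge both conjectures have remained open. They follow from the next statement.

\begin{corollary}\label{cor:shur}
For every fixed exponent, both $\alpha$ and $\alpha_2$ are equal to $k-a-m/k+O(k^{-2})$.
In particular, Conjecture~\ref{conj:shur} and Rosenfeld's conjecture hold for every $n\ge3$.
\end{corollary}

\begin{proof}
For fixed $a$ and $m$ we have $\varphi=m/r+O(r^{-2})=m/k+O(k^{-2})$, so the first claim follows from \eqref{eq:main}.
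The exponent $n/(n-1)$ has $a=m=n-1$. The exponent $(n/(n-1))^+$ has $a=n-2$ and $m=n-1$.
\end{proof}

\subsection{Towards the Repetition Threshold}\label{sec:uniform}
The opposite regime is that of Dejean's conjecture \cite{Dej72}, whose last cases were proved by Currie and Rampersad \cite{CR11} and by Rao \cite{Rao11}.
In our notation, it implies that for $k\ge5$ the language $\cL$ is infinite if and only if $r\ge2$.
Shur and Gorbunova \cite{SG10} studied the growth rates at this threshold, and conjectured on numerical evidence that they tend to a limit close to $1.242$.

The best general lower bound that we know of between the two regimes is Rosenfeld's \cite{Ros21}:
\begin{equation}\label{eq:ros}
\alpha\pth{k,\tfrac{n}{n-1}}\ge\frac{k+2-n+\sqrt{(k-n)^2+4-4n}}{2}.
\end{equation}
It requires $k-n$ to be at least about $2\sqrt n$, and it falls short of $r$ by an amount of order $n/r$.
Our main result, which is the estimate \eqref{eq:main} derived in the Introduction, has no such restriction.

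\begin{theorem}\label{thm:main}
For every exponent and every alphabet size such that $r\ge30$,
\[
r-\varphi-\frac{60\mu}{r^2}\le\alpha\le\alpha_2\le r-\varphi+\frac{50\mu}{r^2}.
\]
\end{theorem}

Since $\mu\le r$ and $m\in\{a,a+1\}$, we obtain the whole transition between the two regimes.

\begin{corollary}\label{cor:profile}
Let the exponent and the alphabet vary so that $r\to\infty$ and $a/r\to\tau\in[0,\infty]$. Then
\[
\alpha=r-\frac{1-\e^{-2\tau}}{2}+o(1).
\]
\end{corollary}

Thus the loss $r-\alpha$ saturates at $1/2$.
For instance, if $r\ge30$ is fixed and $k\to\infty$, then every limit point of $\alpha$ lies within $60/r$ of $r-1/2$.
The theorem says nothing about smaller values of $r$. In particular, it does not address the conjecture of Shur and Gorbunova.

\subsection{Terms of Higher Order}\label{sec:higher}
Following a discussion in \cite[Section~5]{Shur14}, Rosenfeld \cite{Ros21} suggested that the coefficient of $k^{-j}$ in $\alpha$ might be determined by the repetitions with tail at most $j+1$.
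We show that these coefficients exist and that the suggestion is correct.

\begin{theorem}\label{thm:expansion}
Fix an exponent. For every fixed $t\ge1$ we have $\alpha=\alpha_t+O(k^{-t})$, and for large $k$ the rate $\alpha_t$ is given by a convergent Laurent series in $1/k$ with integer coefficients.
Consequently there are integers $c_0,c_1,\dots$ such that, for every fixed $J\ge0$,
\[
\alpha=k+\sum_{j=0}^{J}c_jk^{-j}+O(k^{-J-1}),
\]
and $c_j$ is the coefficient of $k^{-j}$ in $\alpha_{j+1}$.
\end{theorem}

We make no claim about the convergence of the full series $\sum_jc_jk^{-j}$.
By Corollary~\ref{cor:shur}, $c_0=-a$ and $c_1=-m$. The next coefficient also has a closed form.

\begin{theorem}\label{thm:second}
For every exponent, $c_2=-(am-m^2+m-1+a_3-a_2)$. In particular, for fixed $n\ge3$,
\begin{align*}
\alpha\pth{k,\tfrac{n}{n-1}}&=k+1-n-\frac{n-1}{k}-\frac{2n-3}{k^2}+O(k^{-3}),\\
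\alpha\pth{k,\pth{\tfrac{n}{n-1}}^+}&=k+2-n-\frac{n-1}{k}-\frac{n-2}{k^2}+O(k^{-3}).
\end{align*}
\end{theorem}

It was left open in \cite{Ros21} whether \eqref{eq:ros} is accurate beyond the term in $1/k$.
It is not, since the coefficient of $k^{-2}$ on its right-hand side is $-n(n-1)$.

\section{Technical Results and Selected Proofs}\label{sec:technical}

We repeatedly use the fact that any $a+1$ consecutive letters of a word of $\cL_1$ are distinct.

\subsection{Weighted counting}
The usual form of the counting argument takes a union bound over about $a$ periods for each tail, which is too many when $a$ is much larger than $r$.
The point of the next proof is that at most $r$ of these periods can occur after any given prefix.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $s>a$, let $T_s$ be the total weight of the words of $\cL$ of length $s$.
A word made of $a+1$ distinct letters belongs to $\cL$, so $T_{a+1}>0$.
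We prove by induction that $T_{s+1}\ge\lambda T_s$ for every $s>a$. This suffices, because all weights are at most $1$.

Fix $s>a$, and assume the inequality for all smaller lengths greater than $a$.
Call $wx$ \emph{bad} if $w\in\cL$ has length $s$ and $wx\in\cL_t\setminus\cL$.
By the hypothesis on $W$,
\begin{equation}\label{eq:bad}
T_{s+1}\ge\gamma T_s-\#\{\text{bad words}\}.
\end{equation}

A bad word has a forbidden repetition as a suffix.
Choose such a suffix with the smallest possible tail $i$, and let $p$ be its period. Then $i>t$.
Moreover $a_{i-1}<p\le a_i$, since otherwise deleting the first letter of the repetition would leave a forbidden suffix with tail $i-1$.
Let $u$ be the prefix of length $s+1-i$ of the bad word. Then $u\in\cL$ and $|u|\ge p>a$, and the bad word is determined by $u$ and $p$.

Now fix $i$ and $u$.
The letter that follows $u$ in the bad word is $u_{|u|+1-p}$, and it must lie in $R(u)$.
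By \eqref{eq:gaps}, the possible values of $p$ point to at most $a+1$ consecutive positions of $u$, and these positions carry distinct letters.
Hence at most $\min\{a+1,r\}=\nu$ values of $p$ occur.

There are at most $3T_{s+1-i}$ choices for $u$, and $T_{s+1-i}\le\lambda^{1-i}T_s$ by induction. So the number of bad words is at most
\[
3\nu\,T_s\sum_{i>t}\lambda^{1-i}=\frac{3\nu\,T_s}{\lambda^{t-1}(\lambda-1)}\le(\gamma-\lambda)T_s.
\]
Substituting this in \eqref{eq:bad} completes the induction.
\end{proof}

\subsection{Pending pairs}
Throughout this subsection $r\ge12$. For integers $h\ge0$, put
\[
v(h)\coloneqq\frac{1-(1-2/r)^h}{2}.
\]
The function $v$ is increasing, $v(0)=0$ and $v(m)=\varphi$. Furthermore,
\begin{equation}\label{eq:v}
r\,v(h)=1+(r-2)\,v(h-1)\quad\text{for }h\ge1,
\qquad\text{and}\qquad
\varphi\le\min\left\{\frac12,\frac{\mu}{r}\right\},
\end{equation}
where the last bound follows from Bernoulli's inequality.

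Let $w\in\cL_2$ have length $s>a$.
A letter $x\in R(w)$ is \emph{blocked} if $wx\notin\cL_2$.
This happens exactly when there is an index $j\ge1$ with
\begin{equation}\label{eq:blocked}
a<s-j\le a+m,\qquad w_j=w_s,\qquad w_{j+1}=x.
\end{equation}
The first condition confines $j$ to $m\le a+1$ consecutive positions, so at most one index satisfies the first two.
Hence the number $b(w)$ of blocked letters is $0$ or $1$.

\begin{definition}
An index $j\ge1$ is \emph{pending} in $w$ if $s-a-m<j<s-a$ and both $w_j$ and $w_{j+1}$ lie in $R(w)$.
Its \emph{lifetime} is $h_j\coloneqq j-(s-a-m)$.
We write $J(w)$ for the set of pending indices, and we put
\[
S(w)\coloneqq\sum_{j\in J(w)}v(h_j).
\]
\end{definition}

We now describe how $b$ and $S$ change when a letter is appended.
Write $J\coloneqq J(w)$ and $c\coloneqq w_{s-a}$, and note that $c\in R(w)$.
For every $x\in R(w)$, blocked or not, define
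\begin{align*}
B(x)&\coloneqq\ind{x=c}+\sum_{j\in J}\ind{x=w_j},\\
D(x)&\coloneqq v(m-1)\,\ind{x\ne c}+\sum_{j\in J}\Big(v(h_j-1)\,\ind{x\notin\{w_j,w_{j+1}\}}-v(h_j)\Big).
\end{align*}

\begin{lemma}\label{lem:step}
The following hold.
\begin{enumerate}
\item[(i)] If $x\in R(w)$ is not blocked, then $b(wx)=B(x)$ and $S(wx)=S(w)+D(x)$.
\item[(ii)] For every $x\in R(w)$ we have $B(x)\in\{0,1\}$ and $|D(x)|\le2\varphi$.
\item[(iii)] $\sum_{x\in R(w)}B(x)=|J|+1\le\mu$.
\item[(iv)] $\sum_{x\in R(w)}\big(B(x)+D(x)\big)=r\varphi+v(m-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positions $j$ with $s-a-m<j\le s-a$ carry distinct letters, because $m\le a+1$.
So $c$ and the letters $w_j$ with $j\in J$ are distinct elements of $R(w)$, and there are at most $m$ of them.
This proves (iii), and shows that $B(x)\in\{0,1\}$.
The letters $w_{j+1}$ with $j\in J$ are also distinct from one another.

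Next, write $D(x)=D_0-E(x)$, where
\begin{align*}
D_0&\coloneqq v(m-1)-\sum_{j\in J}\big(v(h_j)-v(h_j-1)\big),\\
E(x)&\coloneqq v(m-1)\,\ind{x=c}+\sum_{j\in J}v(h_j-1)\,\ind{x\in\{w_j,w_{j+1}\}}.
\end{align*}
The lifetimes are distinct elements of $\{1,\dots,m-1\}$, so $0\le D_0\le\varphi$ by telescoping.
By the previous paragraph, at most two terms of $E(x)$ are non-zero, so $0\le E(x)\le2\varphi$. This proves (ii).

For (iv), the contribution of each $j\in J$ to the sum is $1+(r-2)v(h_j-1)-rv(h_j)$, which vanishes by \eqref{eq:v}.
The remaining terms contribute $1+(r-1)v(m-1)=r\varphi+v(m-1)$.

It remains to prove (i).
Put $d\coloneqq w_{s-a+1}$, so that $R(wx)=(R(w)\setminus\{x\})\cup\{d\}$.
No position $i$ with $s-a-m+2\le i\le s-a$ carries the letter $d$, since such a position is within distance $m-1\le a$ of $s-a+1$.
For these positions we therefore have
\begin{equation}\label{eq:pool}
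w_i\in R(wx)\iff w_i\in R(w)\text{ and }w_i\ne x.
\end{equation}

By \eqref{eq:blocked} applied to $wx$, we have $b(wx)=1$ if and only if there is an index $j$ with $s-a-m<j\le s-a$ such that $w_j=x$ and $w_{j+1}\in R(wx)$.
For $j=s-a$, this says that $x=c$.
For $j<s-a$, it says that $j\in J$ and $x=w_j$, by \eqref{eq:pool} with $i=j+1$ and the fact that $w_{j+1}\ne w_j$.
Hence $b(wx)=B(x)$.

Finally, an index that is pending in $wx$ satisfies $s-a-m+2\le j\le s-a$.
By \eqref{eq:pool}, an index $j<s-a$ is pending in $wx$ if and only if $j\in J$, $h_j\ge2$ and $x\notin\{w_j,w_{j+1}\}$. Its lifetime is then $h_j-1$.
The index $s-a$ is pending in $wx$ if and only if $m\ge2$ and $x\ne c$. Its lifetime is then $m-1$.
Since $v(0)=0$, we conclude that $S(wx)=S(w)+D(x)$.
\end{proof}

Part (iv) is the crucial identity, because its right-hand side does not depend on $w$.
Up to a small error, it says that $b+S$ gains $\varphi$ on average at each step, in exchange for the current value of $b$.
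We now exponentiate. A slight change in the coefficient of $b$ lets us absorb the error made at the steps where a letter is blocked.

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Let $\theta$ be one of the two numbers $1\pm12/r$, so that $0\le\theta\le2$. Define
\[
W_\pm(w)\coloneqq\exp\pth{-\frac{\theta\,b(w)+S(w)}{r}},
\]
where the sign is the one chosen in $\theta$.
We have $0\le\theta b(w)+S(w)\le2+r/2\le r$, so $W_\pm$ takes values in $[1/3,1]$.

Fix $w$, and put $\delta(x)\coloneqq\theta B(x)+D(x)$ for $x\in R(w)$.
By Lemma~\ref{lem:step}(i), the sum that we must estimate is
\[
\Sigma\coloneqq\sum_{x:\,wx\in\cL_2}\frac{W_\pm(wx)}{W_\pm(w)}
=\e^{\theta b(w)/r}\sum_{\substack{x\in R(w)\\ x\text{ not blocked}}}\e^{-\delta(x)/r}.
\]

We first sum over the whole pool.
By parts (ii)--(iv) of Lemma~\ref{lem:step} and by \eqref{eq:v}, we have $|\delta(x)|\le3$ and
\[
\Big|\sum_{x\in R(w)}\delta(x)-r\varphi\Big|\le v(m-1)+|\theta-1|\mu\le\frac{13\mu}{r},
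\qquad
\sum_{x\in R(w)}\delta(x)^2\le8\mu+8r\varphi^2\le12\mu.
\]
Since $|\e^{y}-1-y|\le y^2$ for $|y|\le1$, it follows that
\begin{equation}\label{eq:eta}
\sum_{x\in R(w)}\e^{-\delta(x)/r}=r-\varphi+\eta,\qquad\text{where }|\eta|\le\frac{25\mu}{r^2}.
\end{equation}
If $b(w)=0$, then $\Sigma=r-\varphi+\eta$, and both inequalities of the lemma hold.

Suppose now that a letter $z$ is blocked.
Put $y\coloneqq\e^{-\delta(z)/r}$, so that $|y-1|\le3/r+9/r^2\le4/r$.
Write $\e^{\theta/r}=1+\theta/r+\varepsilon$, where $|\varepsilon|\le4/r^2$. Then
\[
\e^{\theta/r}(r-\varphi-y)=r-\varphi+(\theta-1)+(1-y)-\frac{\theta(\varphi+y)}{r}+\varepsilon\,(r-\varphi-y).
\]
As $0\le\varphi+y\le2$, each of the last three terms has absolute value at most $4/r$.
The left-hand side is therefore at least $r-\varphi$ when $\theta=1+12/r$, and at most $r-\varphi$ when $\theta=1-12/r$.
By \eqref{eq:eta}, it differs from $\Sigma$ by $\e^{\theta/r}|\eta|\le50\mu/r^2$. This proves both inequalities.
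\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}
For a fixed exponent we can use an exact eigenfunction in Lemma~\ref{lem:count}.
As in Shur's computations (see \cite{Shur12}), we identify words that differ by a renaming of the letters.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Fix $t\ge1$, put $M\coloneqq a_t+t$, and let $k>M$.
The \emph{pattern} of a word of length at least $M$ is the partition of its last $M$ positions in which two positions are equivalent if they carry the same letter.
Let $\Pi$ be the set of patterns of words of $\cL_t$. It does not depend on $k$.
For $w\in\cL_t$ with pattern $\pi$, let $A_{\pi\pi'}$ be the number of letters $x$ such that $wx$ belongs to $\cL_t$ and has pattern $\pi'$.
Forbidden repetitions with tail at most $t$ have length at most $M$, so this number depends only on $\pi$, $\pi'$ and $k$.

Each of the $k-|\pi|$ letters that are absent from the last $M$ positions can be appended, and they all produce the same pattern $\sigma(\pi)$.
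The contribution of the other letters does not depend on $k$.
Hence $A=kA_0+A_1$, where $A_0$ is the $0/1$ matrix of the map $\sigma$ and $A_1$ is an integer matrix independent of $k$.
The map $\sigma^M$ sends every pattern to the partition into singletons.
So $A_0^M$ has rank one, and $A_0$ fixes the all-ones vector. Its characteristic polynomial is therefore $y^{|\Pi|-1}(y-1)$.

Let $Q(y,z)\coloneqq\det(yI-A_0-zA_1)\in\mathbb{Z}[y,z]$. Then $Q(1,0)=0$ and $\partial_yQ(1,0)=1$.
By the implicit function theorem, there is a power series $y(z)$, convergent near $0$, with $y(0)=1$ and $Q(y(z),z)=0$.
Its coefficients are integers, because solving for them one at a time only requires division by $\partial_yQ(1,0)$.
The eigenvalue $y(z)$ is simple for small $z$. So $A$ has the eigenvalue $k\,y(1/k)=k+O(1)$, with a real right eigenvector $g$ whose entries are all $1+O(1/k)$.

For $w\in\cL_t$ with $|w|\ge M$, let $g(w)$ be the entry of $g$ at the pattern of $w$. Then
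\[
\sum_{x:\,wx\in\cL_t}g(wx)=k\,y(1/k)\,g(w).
\]
For large $k$ the values of $g$ lie between two positive constants, so this identity shows that $\alpha_t=k\,y(1/k)$. This is the required Laurent series.

We extend $g$ to the words of $\cL_t$ with $a<|w|<M$ by using the same identity as a definition, in order of decreasing length.
Each such word has between $k-M$ and $k$ extensions by one letter, so the new values are again $1+O(1/k)$.
For large $k$, the function $W\coloneqq g/\max g$ therefore satisfies the hypothesis of Lemma~\ref{lem:count} with $\gamma=\alpha_t$.
Take $\lambda\coloneqq\alpha_t-4(a+1)k^{-t}$. Since $\lambda=k+O(1)$, we have
\[
\frac{3\nu}{\lambda^{t-1}(\lambda-1)}\le(3+o(1))(a+1)k^{-t}\le\gamma-\lambda
\]
for large $k$. Hence $\alpha_t-4(a+1)k^{-t}\le\alpha\le\alpha_t$.

It follows that $\alpha_{t'}=\alpha_t+O(k^{-t})$ whenever $t'\ge t$.
So the coefficient of $k^{-j}$ in $\alpha_t$ is the same integer $c_j$ for all $t>j$.
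Taking $t=J+1$ gives the stated expansion.
\end{proof}

\appendix

\section{Remaining Proofs}

It remains to compute $c_2$. By Theorem~\ref{thm:expansion}, we may work in $\cL_3$.
Fix an exponent, put $M\coloneqq a_3+3$, and let $k$ be large.
A \emph{coincidence} of a word $u$ is a pair $i<j$ of positions, among its last $M$, such that $u_i=u_j$.
A pair of positions is \emph{distant} if they are more than $a$ apart. Every coincidence of a word of $\cL_3$ is distant.
All error terms below are uniform in the lengths of the words.

\begin{lemma}\label{lem:coincidence}
Let $u$ be a uniformly random word of $\cL_3$ of a given length at least $2M$.
Each distant pair among its last $M$ positions is a coincidence with probability $1/k+O(k^{-2})$.
The probability that $u$ has two or more coincidences is $O(k^{-2})$.
\end{lemma}

\begin{proof}
Condition on the prefix $u'$ of length $|u|-M$.
Consider a continuation of length $M$ that uses none of the last $M$ letters of $u'$, and that has either no coincidence or a single distant one.
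It creates no forbidden repetition with tail $1$.
A forbidden repetition with tail $2$ or $3$ that ends in the continuation would require two coincidences, or the reuse of one of the last $M$ letters of $u'$.
So every such continuation gives a word of $\cL_3$.

It follows that $u'$ has $k^M(1+O(1/k))$ continuations in $\cL_3$, and that $k^{M-1}(1+O(1/k))$ of them have a prescribed distant coincidence.
Only $O(k^{M-2})$ words of length $M$ have two coincidences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $N_s\coloneqq|\cL_3\cap[k]^s|$, and let $s\ge2M+2$.
Consider the words $wx\notin\cL_3$ with $w\in\cL_3\cap[k]^s$ and $x\in R(w)$.
For $t\in\{2,3\}$, let $F_t$ be the set of those for which the smallest tail of a forbidden suffix is $t$. Then
\begin{equation}\label{eq:rec}
N_{s+1}=rN_s-|F_2|-|F_3|.
\end{equation}

A word of $F_3$ is determined by its prefix $u$ of length $s-2$ and a period $p$ with $a_2<p\le a_3$.
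Conversely, suppose that $u\in\cL_3$ has length $s-2$ and no coincidence.
For each such $p$, append three letters to $u$, each copied from $p$ places earlier. Since $p\ge3$, these are distinct letters of $u$.
Every new repetition with period at most $a_3$ then has period $p$, and only the one that ends at the last letter is forbidden.
So we obtain a word of $F_3$, and different periods give different words. By Lemma~\ref{lem:coincidence},
\[
|F_3|=\big(a_3-a_2+O(1/k)\big)N_{s-2}.
\]

By \eqref{eq:blocked}, a word of $F_2$ ends in a repetition with tail $2$ and a unique period $p=a+i$, where $1\le i\le m$.
It thus has the form $uyx$, where $u\in\cL_3$ has length $s-1$, $y=u_{s-p}$ and $x=u_{s-p+1}$.
Fix $i$. For a given $u$, this word belongs to $F_2$ if and only if $uy\in\cL_3$ and $x\in R(uy)$.
That can fail in the following four ways.
\begin{enumerate}
\item The letter $y$ is one of the last $a$ letters of $u$.
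Then $(s-p,j)$ is a coincidence for some $j\ge s-a$.
As $i\le a+1$, the distant pairs of this form are those with $s-i+1\le j\le s-1$. There are $i-1$ of them.
\item The letter $x$ is one of the last $a$ letters of $uy$.
Since $x\ne y$, the pair $(s-p+1,j)$ is then a coincidence of $u$ for some $j\ge s-a+1$.
The distant pairs of this form are those with $s-i+2\le j\le s-1$. There are $\max\{i-2,0\}$ of them.
\item The word $uy$ ends in a repetition with tail $2$ and period $p'\in(a,a_2]$.
Then $u_{s-p'}=y=u_{s-p}$, which forces $p'=p$ because $|p-p'|\le a$.
So this happens exactly when the distant pair $(s-1-p,s-1)$ is a coincidence.
\item The word $uy$ ends in a forbidden repetition with tail $3$. Then $u$ has at least two coincidences.
\end{enumerate}
The first three cases list $i+\max\{i-2,0\}$ different distant pairs, and a coincidence at any of them causes a failure.
By Lemma~\ref{lem:coincidence}, the proportion of words $u$ that fail is therefore $(i+\max\{i-2,0\})/k+O(k^{-2})$.
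Since $\sum_{i=1}^m(i+\max\{i-2,0\})=m^2-m+1$, we obtain
\[
|F_2|=\pth{m-\frac{m^2-m+1}{k}+O(k^{-2})}N_{s-1}.
\]

Every word of $\cL_3$ has between $k-M$ and $k$ extensions by one letter.
So \eqref{eq:rec} and our two estimates first give $N_{s+1}/N_s=k-a+O(1/k)$.
For all large $s$, this implies that
\[
\frac{N_{s-1}}{N_s}=\frac1k+\frac{a}{k^2}+O(k^{-3})
\qquad\text{and}\qquad
\frac{N_{s-2}}{N_s}=\frac1{k^2}+O(k^{-3}).
\]
Substituting in \eqref{eq:rec} once more yields
\[
\frac{N_{s+1}}{N_s}=k-a-\frac mk-\frac{am-m^2+m-1+a_3-a_2}{k^2}+O(k^{-3}).
\]
The error is uniform in $s$, so the same formula holds for $\alpha_3$. This gives the value of $c_2$.
Finally, both special exponents have $m=a_3-a_2=n-1$, with $a=n-1$ for $n/(n-1)$ and $a=n-2$ for $(n/(n-1))^+$.
\end{proof}

\end{document}
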